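\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{named}{9pt}{9pt}{\itshape}{}{\bfseries}{}{\newline}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{{\underline{s}}}
\newcommand{\sm}{\setminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Intro}[1]{{\small #1}\par\medskip}
\newcommand{\Remark}{\par\medskip\noindent\textsc{Remark.} }

\begin{document}
\title{A Short Proof of the Classification\\ of Escaping Points of Cosine Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rottenfu{\ss}er and Schleicher classified the escaping points of the maps
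$z\mapsto ae^z+be^{-z}$ in terms of dynamic rays and their endpoints. We give a
short self-contained proof of their theorem. It includes the parametrization by
potentials, the criterion for a ray to have an escaping endpoint, the description
of the path components, and the exceptions caused by escaping critical values.
The proof rests on a closed formula which describes every escaping orbit up to a
bounded error, and which is the same for endpoints and for points on rays.
\end{abstract}

\tableofcontents

\section{Introduction}

A point \emph{escapes} under an entire function if its orbit tends to $\infty$.
Eremenko~\cite{E} asked whether every escaping point can be joined to $\infty$ by
a curve of escaping points. Schleicher and Zimmer~\cite{SZ} answered this for
exponential maps, and Rottenfu{\ss}er and Schleicher~\cite{RS} for the cosine
maps $E(z)=ae^z+be^{-z}$, by classifying all escaping points. If no critical
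value of $E$ escapes, each path component of the escaping set is a \emph{dynamic
ray}, labelled by an external address and parametrized by a potential. It
includes an endpoint exactly when the address is \emph{fast}.

The proof in \cite{RS} first constructs the rays. It then reaches the endpoints
by an estimate on the separation of orbits and a study of nested continua and
limit sets. For the criterion on fast addresses it refers to \cite{SZ}, and the
claim about path components is stated without proof.

Two simpler methods have been found since. Rempe~\cite{R1} treats rays and
endpoints of exponential maps together, using a model in which real parts evolve
by $x_{n+1}=e^{x_n}-1-2\pi|k_{n+1}|$, where the $k_n$ are the entries of the
address. This is the closest predecessor of our proof. Pardo-Sim\'on~\cite{P}
adapts the model to cosine maps of disjoint type, and passes to all cosine maps
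by the conjugacy theorem of \cite{R2}. The model parameter is not the potential,
and a further comparison is needed to read off from an address whether its
endpoint escapes. The second method \cite{B,RRRS} orders the points of a given
address by their speed; see \cite[Section~2]{BR} for a short account. It produces
curves for many more functions, but does not by itself give the potentials or the
criterion for endpoints. With either method, path components need a separate
argument. For exponential maps this is supplied in \cite{FRS}.

Our simplification comes from measuring size in the maximum norm. With
$F(t)=e^t-1$, the recursion for the real parts becomes
$F(x_n)=\max\{x_{n+1},2\pi|k_{n+1}|\}$. Since $F$ commutes with maxima, it can be
solved explicitly:
\[
x_n=\max\Bigl\{F^n(t),\ \sup_{j\ge1}F^{-j}(2\pi|k_{n+j}|)\Bigr\}.
\]
The parameter $t$ is the potential of \cite{RS}, and the second term tends to
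$\infty$ exactly for fast addresses. So the classification can be read off from
the formula. One estimate, valid on all of $\C$, shows both that these sequences
are realized by orbits and that every escaping orbit is of this kind. We need no
separation of orbits, no continuum theory, no auxiliary entire function and no
change of parameter. The same estimate is used again for the path components.

Several ingredients are borrowed. Addresses, potentials and fast addresses come
from \cite{SZ,RS}. The plan of following model orbits, endpoints included, is
Rempe's, and the supremum above appears in \cite[Lemma~7.1]{R1} as an
approximation to the position of an endpoint. Pulling back nested squares is
classical; compare \cite{AO}. The sources of the topological arguments are given
where they occur. Apart from calculus, we use only path lifting, Baire's theorem,
the crossing of paths in a rectangle, and the fact that distinct points joined by
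a path in a plane set are joined by an arc in that set.

Section~\ref{SecSymbolic} contains the estimate and the symbolic dynamics. In
Section~\ref{SecTails} we classify the orbits which stay far from the imaginary
axis, and in Section~\ref{SecRays} we pull back. Section~\ref{SecSlow} shows that
rays at slow addresses do not land at escaping points. The classification is
completed in Section~\ref{SecClass} (Theorem~\ref{ThmMain}), and
Section~\ref{SecEpilogue} checks that our rays are those of \cite{RS}.

\medskip\noindent\textsc{Notation.}
Fix $a=e^\alpha$ and $b=e^\beta$. The map $E$ is a branched covering of $\C$ with
set of critical values $V=\{\pm2\sqrt{ab}\}$; its escaping set is $I$. Exponents
on maps denote iterates, and we write $z_n:=E^n(z)$ and $w_n:=E^n(w)$. Put
\[
\|z\|:=\max\{|\Re z|,|\Im z|\},\qquad F(t):=e^t-1,\qquad
\ell(t):=F^{-1}(t)=\ln(1+t).
\]
For $t>0$ we have $F^n(t)\to\infty$ and $\ell^n(t)\to0$. Since $\ell$ is
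increasing and subadditive,
\begin{equation}\label{EqEll}
|\ell^n(x)-\ell^n(y)|\le\ell^n(|x-y|)\le|x-y|\qquad(x,y\ge0).
\end{equation}

\section{Real Parts and Symbolic Dynamics}
\label{SecSymbolic}

\Intro{We express the real part of an arbitrary point in terms of its future
orbit, and then introduce external addresses.}

\begin{lemma}[The Basic Estimate]\label{LemBasic}
There is a $K\ge2\pi+|\alpha|+|\beta|$ such that for all $z\in\C$ and $y\ge0$,
\[
\bigl|\,\|E(z)\|-y\,\bigr|\le K\quad\Longrightarrow\quad
\bigl|\,|\Re z|-\ell(y)\,\bigr|\le K .
\]
In particular, $z\in I$ if and only if $|\Re z_n|\to\infty$.
\end{lemma}

\begin{proof}
The function $\ell(\|E(z)\|)-|\Re z|$ is continuous and $2\pi i$-periodic. It
stays bounded as $\Re z\to\pm\infty$, because $|E(z)|e^{-|\Re z|}$ tends to $|a|$
or $|b|$. Let $C$ bound its modulus on $\C$, and choose $K$ so large that
$C+\ell(K)\le K$. The claim follows from (\ref{EqEll}).
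\end{proof}

\begin{lemma}[The Maximum Formula]\label{LemMax}
Let $z\in\C$ and $n\ge0$, and let $y_1,\dots,y_n\ge0$ satisfy
$\bigl|\,|\Im z_j|-y_j\bigr|\le K$. Then $|\Re z|$ differs by at most $K$ from
\[
\max\bigl\{\ell(y_1),\ \ell^2(y_2),\ \dots,\ \ell^n(y_n),\
\ell^n(|\Re z_n|)\bigr\}.
\]
\end{lemma}

\begin{proof}
This is trivial for $n=0$. For $n\ge1$, let $y$ be the corresponding maximum for
the point $z_1$ and the numbers $y_2,\dots,y_n$. By induction $|\Re z_1|$ is
within $K$ of $y$, so $\|z_1\|$ is within $K$ of $\max\{y_1,y\}$. By
Lemma~\ref{LemBasic}, $|\Re z|$ is within $K$ of $\ell(\max\{y_1,y\})$, which is
the stated maximum.
\end{proof}

For $R>2\sqrt{|ab|}$, let $H$ be the union of the half planes
$H_\pm:=\{w:\pm\Re w\ge R\}$. Fix $\theta_+=0$ and $\theta_-\in\{\pi,-\pi\}$, and
let $\log w$ be the branch on $H_\pm$ with imaginary part within $\pi/2$ of
$\theta_\pm$. Using principal branches in the second term, set
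\[
\Lambda(w):=\log w+\operatorname{Log}\frac{1+\sqrt{1-4ab/w^2}}{2}\qquad(w\in H).
\]
A \emph{symbol} is a pair $r=(k,\eps)\in\Z\times\{+,-\}$. We define
\[
L_{(k,+)}:=\Lambda-\alpha+2\pi ik,\qquad L_{(k,-)}:=-\Lambda+\beta+2\pi ik .
\]

\begin{lemma}[Inverse Branches]\label{LemBranches}
The points $L_r(w)$ are distinct and are exactly the preimages of $w\in H$. If
$R$ is large enough, then for all $w\in H$ and $r=(k,\eps)$,
\[
\eps\Re L_r(w)>0,\qquad|\Im L_r(w)-2\pi k|\le K,\qquad
|L_r'(w)|\le2/|w|\le1/2 .
\]
\end{lemma}

\begin{proof}
We have $E(z)=w$ if and only if $ae^z$ and $be^{-z}$ are the two roots of
$u^2-wu+ab$. These roots are distinct, and one of them is $e^{\Lambda(w)}$. This
gives the first claim. The others follow from $|\Im\Lambda|\le2\pi$ and from
$\Re\Lambda(w)\to\infty$ and $w\Lambda'(w)\to1$ as $w\to\infty$.
\end{proof}

We fix such an $R$ from now on.

\begin{definition}[External Addresses]
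An \emph{external address} is a sequence $\su=s_0s_1s_2\ldots$ of symbols
$s_n=(k_n,\eps_n)$. Its shift is $\sigma\su:=s_1s_2\ldots$, and
$r\su:=rs_0s_1\ldots$ for a symbol $r$. A point $z$ \emph{has address} $\su$ if
$z_n\in H$ and $z_n=L_{s_n}(z_{n+1})$ for all $n\ge0$.
\end{definition}

Every point whose orbit stays in $H$ has a unique address. Each entry is locally
constant on the set of these points, because the $L_r$ are continuous and $E$ is
locally injective over $H$. If $z$ and $w$ both have address $\su$, then $z_n$
and $w_n$ lie in the convex set $H_{\eps_n}$ for every $n$, and therefore
\begin{equation}\label{EqContract}
|z-w|\le2^{-n}|z_n-w_n| .
\end{equation}

\begin{definition}[Minimal Potential, Fast and Slow Addresses]
For an external address $\su$, put
\[
t_\su:=\limsup_{j\to\infty}\ell^j(2\pi|k_j|),\qquad
\tau_n(\su):=\sup_{j\ge1}\ell^j(2\pi|k_{n+j}|).
\]
We call $\su$ \emph{fast} if $\tau_n(\su)\to\infty$, and \emph{slow} otherwise.
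\end{definition}

These are equivalent to the definitions in \cite{RS}; see Lemma~\ref{LemSame}.
Clearly $t_{\sigma\su}=F(t_\su)$. The numbers
$\ell^n(\tau_n(\su))=\sup_{j>n}\ell^j(2\pi|k_j|)$ decrease to $t_\su$, and they
are finite if $t_\su$ is. In particular $\tau_n(\su)\ge F^n(t_\su)$, so slow
addresses have $t_\su=0$.

\section{Ray Tails and Their Endpoints}
\label{SecTails}

\Intro{We write down model orbits and show that, far from the imaginary axis,
they correspond exactly to the orbits of $E$.}

For an address $\su$ and a \emph{potential} $t\in[t_\su,\infty)$, define
\[
x_n=x_n(\su,t):=\max\{F^n(t),\tau_n(\su)\},\qquad p_n:=\eps_nx_n+2\pi ik_n .
\]
The map $\Phi(\su,t):=(\sigma\su,F(t))$ shifts these sequences by one place.
Since $\ell$ commutes with suprema,
\begin{equation}\label{EqModel}
x_n=\ell(\|p_{n+1}\|)\qquad\text{and}\qquad\ell^n(x_n)\to t .
\end{equation}
For $t=t_\su$ we have $x_n=\tau_n(\su)$. Hence $x_n\to\infty$ exactly on the set
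\[
D:=\{(\su,t):\ t>t_\su,\text{ or $t=t_\su<\infty$ and $\su$ is fast}\},
\]
and $\Phi^{-1}(D)=D$. Let $Y$ be the set of pairs $(\su,t)$ with
$t\in[t_\su,\infty)$ and $x_n\ge R+K$ for all $n$. Then $\Phi(Y)\subset Y$, and
every pair in $D$ is mapped into $Y$ by some iterate of $\Phi$. For fixed $\su$
with $t_\su<\infty$, the potentials with $(\su,t)\in Y$ form a closed half line
which contains all $t\ge\max\{t_\su,R+K\}$.

\begin{proposition}[Ray Tails]\label{PropTails}
For every $(\su,t)\in Y$ there is a unique point $z=g_\su(t)$ with address $\su$
and $\|z_n-p_n\|\le K$ for all $n$. It escapes if and only if $(\su,t)\in D$, and
it satisfies
\begin{equation}\label{EqRay}
E(g_\su(t))=g_{\sigma\su}(F(t)),\qquad\lim_{n\to\infty}\ell^n(|\Re z_n|)=t .
\end{equation}
The map $g\colon(\su,t)\mapsto g_\su(t)$ is injective on $Y$. Each \emph{tail}
$g_\su$ tends to $\infty$ as $t\to\infty$ and is a homeomorphism onto its image.
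\end{proposition}

\begin{proof}
The square $Q_n:=\{w:\|w-p_n\|\le K\}$ lies in $H_{\eps_n}$. If $w\in Q_{n+1}$,
then $\|w\|$ is within $K$ of $\|p_{n+1}\|$. By Lemma~\ref{LemBasic} and
(\ref{EqModel}), $|\Re L_{s_n}(w)|$ is within $K$ of $x_n$. With
Lemma~\ref{LemBranches} this gives $L_{s_n}(Q_{n+1})\subset Q_n$. So the compact
sets $L_{s_0}\circ\dots\circ L_{s_{n-1}}(Q_n)$ are nested, with diameters at most
$3K\cdot2^{-n}$. Their common point is the unique $z$ as required. The criterion
for escape is clear, and uniqueness gives the functional equation. The limit in
(\ref{EqRay}) follows from (\ref{EqEll}) and (\ref{EqModel}). Thus $z$ determines
both $\su$ and $t$.

By (\ref{EqContract}), for every $n$,
\[
|g_\su(t)-g_\su(t')|\le2^{-n}\bigl(|x_n(\su,t)-x_n(\su,t')|+3K\bigr),
\]
so $g_\su$ is continuous. It is proper because $|\Re g_\su(t)|\ge t-K$, and hence
it is a homeomorphism onto its image.
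\end{proof}

\begin{proposition}[Distant Orbits are on Tails]\label{PropOnto}
If $z$ has address $\su$, then $t_\su<\infty$. If moreover $|\Re z_n|\ge R+2K$
for all $n$, then $z\in g(Y)$. In particular, every escaping orbit enters
$g(D\cap Y)$.
\end{proposition}

\begin{proof}
Put $t':=\limsup\ell^n(|\Re z_n|)$. Lemma~\ref{LemMax}, with $y_j=2\pi|k_j|$,
shows that $t:=\max\{t',t_\su\}\le|\Re z|+K$. Now apply the same lemma to $z_m$,
with $y_j=2\pi|k_{m+j}|$, and take the upper limit as $n\to\infty$. We find that
$|\Re z_m|$ is within $K$ of $\max\{\tau_m(\su),F^m(t')\}$. This number equals
$x_m(\su,t)$, because $F^m(t_\su)\le\tau_m(\su)$. Hence $\|z_m-p_m\|\le K$ for
all $m$. If all $|\Re z_m|\ge R+2K$, then $(\su,t)\in Y$ and $z=g_\su(t)$.
\end{proof}

\begin{lemma}[Asymptotics of Tails]\label{LemAsymp}
Let $c(\su):=-\alpha+i\theta_{\eps_1}+2\pi ik_0$ if $\eps_0=+$, and
$c(\su):=\beta-i\theta_{\eps_1}+2\pi ik_0$ if $\eps_0=-$. There is a constant
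$C_1$, independent of $\su$, such that
\[
|g_\su(t)-\eps_0t-c(\su)|\le(C_1+8\pi|k_1|)\,e^{-t}
\qquad\text{for }t\ge\max\{\tau_0(\su),R+K\}.
\]
\end{lemma}

\begin{proof}
For such $t$ we have $x_1=F(t)$. So the segment from $E(g_\su(t))$ to $\eps_1e^t$
has length at most $2K+1+2\pi|k_1|$. It lies in $H$, and its points satisfy
$|w|\ge e^t-1-K\ge e^t/2$, so $|L_{s_0}'|\le4e^{-t}$ on it. Finally
$L_{s_0}(\eps_1e^t)=\eps_0t+c(\su)+O(e^{-2t})$.
\end{proof}

\section{From Tails to Dynamic Rays}
\label{SecRays}

\Intro{As in \cite{SZ,RS}, the tails are extended by lifting. Only a critical
value can stop this process.}

\begin{theorem}[Dynamic Rays]\label{ThmRays}
The restriction of $g$ to $D\cap Y$ extends to an injective map
$g\colon D'\to I$, where $D'\subset D$, with the following properties.
\begin{enumerate}
\item[(a)] For each $\su$ with $t_\su<\infty$, the $t$ with $(\su,t)\in D'$ form
a half line. On it, $g_\su$ is continuous and satisfies (\ref{EqRay}).
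\item[(b)] A pair $(\su,t)\in D$ lies in $D'$ if and only if $\Phi(\su,t)\in D'$
and $g_{\sigma\su}([F(t),\infty))$ avoids $V$.
\item[(c)] If $(\su,t)\in D'$ and $g_\su([t,\infty))$ avoids $V$, then all
preimages of $g_\su(t)$ lie in $g(D')$.
\end{enumerate}
If no critical value escapes, then $D'=D$.
\end{theorem}

\begin{proof}
We extend $g$ inductively to the sets $D_0:=D\cap Y$ and
\[
D_{N+1}:=\bigl\{(r\su,\ell(t)):\ \text{$r$ is a symbol, $(\su,t)\in D_N$,
$g_\su([t,\infty))\cap V=\emptyset$}\bigr\}.
\]
These sets increase, since $\Phi(D_0)\subset D_0$ and $H\cap V=\emptyset$.
Suppose that $g$ is injective on $D_N$ and satisfies (a) there, and let
$(\su,t)\in D_N$ be such that $g_\su([t,\infty))$ avoids $V$. For large $u$, the
points $g_{r\su}(\ell(u))=L_r(g_\su(u))$ run exactly once through the preimages
of $g_\su(u)$. Since $E$ is a covering over $\C\sm V$, each curve
$u\mapsto g_{r\su}(\ell(u))$ continues uniquely to a lift of $g_\su$ on
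$[t,\infty)$. For every $u\ge t$, these lifts still run exactly once through the
preimages of $g_\su(u)$.

This defines $g$ on $D_{N+1}$, consistently with its earlier values by uniqueness
of lifts. The extension is injective and satisfies (a). The union
$D':=\bigcup D_N$ then has properties (a)--(c). If $V\cap I=\emptyset$, then
$D_N=\Phi^{-N}(D_0)$, and these sets exhaust $D$.
\end{proof}

The restriction of $g_\su$ to potentials $t>t_\su$ is the \emph{dynamic ray} at
$\su$. We call the ray \emph{complete} if it is defined for all $t>t_\su$. A
complete ray \emph{lands} at $w$ if $g_\su(t)\to w$ as $t\searrow t_\su$. By
uniqueness of lifts, adding $1$ to $k_0$ translates $g_\su$ by $2\pi i$.

\section{Rays at Slow Addresses}
\label{SecSlow}

\Intro{The rays are disjoint, but a ray without an endpoint might still land on
some ray or at the endpoint of another one. We exclude this.}

We use the following fact: two paths in a closed rectangle must meet if their
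ends are four distinct boundary points which alternate along the boundary.

\begin{proposition}[No Escaping Landing Points at Slow Addresses]\label{PropSlow}
A complete ray at a slow address does not land at an escaping point.
\end{proposition}

\begin{proof}
Suppose that $\su$ is slow and that $g_\su$ lands at $w\in I$. After applying an
iterate, we may assume $w=g_{\su'}(t')$ with $(\su',t')\in D\cap Y$; write
$s'_n=(k'_n,\eps'_n)$. Define continuous curves $\gamma_n\colon[0,\infty)\to\C$
by $\gamma_n(0):=w_n$ and $\gamma_n(t):=E^n(g_\su(t))$ for $t>0$. The ray at
$\sigma^n\su$ lands at $w_n$. These points are distinct because $w$ escapes, so
the addresses $\sigma^n\su$ are distinct.

\medskip\noindent\emph{Step 1: $\su'$ is fast.}
No $\sigma^n\su$ has the form $r\su$, so $\gamma_n((0,\infty))$ avoids all the
tails $g_{r\su}([R+K,\infty))$. These tails are the $2\pi i\Z$-translates of two
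curves, so they all start in some strip $|\Re z|<R'$. Every strip
$|\Im z-2\pi k|\le K$ contains one of them going to the right and one going to
the left. A path in $\{|\Re z|\ge R'\}$ which avoids them therefore has vertical
extent at most $d:=2K+2\pi$. Consequently,
\begin{equation}\label{EqBarrier}
|\Re\gamma_n|\ge R'\text{ on }[0,t]\quad\Longrightarrow\quad
|\Im\gamma_n(t)|\le|\Im w_n|+d .
\end{equation}

Assume that $\su'$ is slow. By (\ref{EqEll}),
$\ell^j(|\Im w_{m+j}|+d)\le\tau_m(\su')+K+d$ for all $j\ge1$. So there are $M>R'$
and arbitrarily large $m$ with
\begin{equation}\label{EqM}
\ell^j(|\Im w_{m+j}|+d)\le M\qquad\text{for all }j\ge1 .
\end{equation}
Take such an $m$ with $|\Re w_n|>M+K$ for all $n\ge m$. Choose $u>0$ so small
that $F^m(u)<M$ and $|\Re\gamma_m|>M+K$ on $[0,u]$. We claim that for all
$n\ge0$,
\begin{equation}\label{EqClaim}
\ell^n(|\Re\gamma_{m+n}(t)|)>M\qquad\text{for }t\in[0,u].
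\end{equation}
This holds for $n=0$. Let $n\ge1$ and assume it for all smaller indices. Suppose
that $t\in[0,u]$ is such that $|\Re\gamma_{m+n}|\ge R'$ on $[0,t]$. Apply
Lemma~\ref{LemMax} to $\gamma_m(t)$, with $y_j=|\Im\gamma_{m+j}(t)|$. The maximum
exceeds $M$, while $\ell^j(y_j)\le M$ for $1\le j\le n$ by (\ref{EqBarrier}) and
(\ref{EqM}). So (\ref{EqClaim}) holds at $t$, and in particular
$|\Re\gamma_{m+n}(t)|>R'$. Thus there is no first $t\in[0,u]$ at which
$|\Re\gamma_{m+n}|$ drops to $R'$, and the argument applies to all $t\in[0,u]$.

This proves (\ref{EqClaim}). But by (\ref{EqRay}), for $t=u$ its left side tends
to $F^m(u)<M$. Hence $\su'$ is fast.

\medskip\noindent\emph{Step 2: $k_n-k'_n$ is bounded.}
Let $\Gamma_n$ be the curve from $\infty$ to $\infty$ formed by
$\gamma_n((0,\infty))$ and $g_{\sigma^n\su'}([F^n(t'),\infty))$. A fast address
is not eventually periodic, so the shifts of $\su$ and of $\su'$ are all
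distinct. As $g$ is injective, the curves $\Gamma_n+2\pi iq$ with $n\ge0$ and
$q\in\Z$ are pairwise disjoint. Regard them as paths in the square
$[-\infty,\infty]^2$. By Lemma~\ref{LemAsymp}, the ends of $\Gamma_n$ lie on the
vertical sides, at heights $h_n$ and $h'_n$ within $K$ of $2\pi k_n$ and
$2\pi k'_n$.

If both ends are on the same side, then $|h_n-h'_n|\le2\pi$, since otherwise
$\Gamma_n$ would meet $\Gamma_n+2\pi i$. If they are on opposite sides, let
$\rho_n=\pm(h_n-h'_n)$ be the height on the right minus the height on the left.
Any two such numbers differ by at most $2\pi$. Indeed, if $\rho_n-\rho_m>2\pi$,
then some $\Gamma_m+2\pi iq$ ends above $\Gamma_n$ on the left and below it on
the right, so the two curves meet. Thus $h_n-h'_n$ is bounded, and so is
$k_n-k'_n$.

\medskip
By Step 2 and (\ref{EqEll}), $\tau_n(\su)-\tau_n(\su')$ is bounded. This is
impossible, since $\su$ is slow and $\su'$ is fast.
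\end{proof}

\Remark
The division into two steps and the use of translates come from
\cite[Corollary~6.9]{SZ} and \cite[Corollary~6.7]{RS}. There the first step
approximates a ray by other rays; here Lemma~\ref{LemMax} replaces this. In the
second step, a curve running from left to right can avoid all its own translates
however much it climbs. This is why we also compare $\Gamma_n$ with $\Gamma_m$.

\section{Path Components and the Classification}
\label{SecClass}

\Intro{We show that an arc of escaping points cannot change its address, and then
state the full result. The first argument is a direct version, using Baire's
theorem, of the one in \cite[Section~4]{FRS}.}

\begin{lemma}[Arcs of Escaping Points]\label{LemArcs}
If no critical value escapes, then $g\colon D\to I$ is a bijection, and every arc
in $I$ lies in the image of a single $g_\su$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{PropOnto} and
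Theorem~\ref{ThmRays}. Let $\gamma\colon[0,1]\to I$ be continuous and injective,
and write $\gamma(u)=g_{\su(u)}(t(u))$. Call an interval $J\subset[0,1]$
\emph{good} if $\su(u)$ is constant and $t(u)$ is continuous on $J$. Then $t(u)$
is injective on $J$, hence monotone. We must show that $[0,1]$ is good. Recall
that $D_N=\Phi^{-N}(D\cap Y)$.

\smallskip
(i) \emph{If $\gamma(J)\subset g(D_N)$, then $J$ is good.} The point
$E^N(\gamma(u))$ has address $\sigma^N\su(u)$, and each entry is locally constant
in $u$. So $E^N(\gamma(J))$ lies on one tail, and $t(u)$ is continuous on $J$ by
Proposition~\ref{PropTails}. For $u_0\in J$, the paths $\gamma(u)$ and
$g_{\su(u_0)}(t(u))$ are lifts under $E^N$ of the same path, and they agree at
$u_0$. As $I$ contains no critical point, they coincide on $J$.

\smallskip
(ii) \emph{The closure of a good interval is good.} Let $\su$ be its address and
$u^*$ one of its ends. The monotone function $t(u)$ has a limit $t^*\ge t_\su$ at
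$u^*$, which is finite because $g_\su$ tends to $\infty$. By
Proposition~\ref{PropSlow}, $(\su,t^*)\in D$. Hence $\gamma(u^*)=g_\su(t^*)$.

\smallskip
Let $Z$ be the closed set of points which have no good neighborhood in $[0,1]$.
The components of $[0,1]\sm Z$ are good, and by (ii) so are their closures. Hence
$Z$ has no isolated points. The closed sets
\[
A_N:=\{u\in[0,1]:\ |\Re E^n(\gamma(u))|\ge R+2K\text{ for all }n\ge N\}
\]
cover $[0,1]$, and $\gamma(A_N)\subset g(D_N)$ by Proposition~\ref{PropOnto}.

Suppose $Z\ne\emptyset$. By Baire's theorem, some $A_N$ contains a nonempty
relatively open subset of $Z$. So there are $u_1<u_2<u_3$ in $Z$ with
$Z\cap[u_1,u_3]\subset A_N$. Each component of $[u_1,u_3]\sm Z$ has a good
closure whose two ends are mapped into $g(D_N)$. Since $t(u)$ is monotone there,
the whole component is mapped into $g(D_N)$. By (i), $[u_1,u_3]$ is good, which
contradicts $u_2\in Z$. So $Z$ is empty and $[0,1]$ is good.
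\end{proof}

We say that a set \emph{escapes uniformly} if $|\Re E^n|\to\infty$ uniformly on
it. The following is the classification of \cite[Theorems~4.1, 6.4 and~6.8]{RS}.

\begin{theorem}[Classification of Escaping Points]\label{ThmMain}
Suppose that no critical value escapes. Put $I_\su:=\emptyset$ if $t_\su=\infty$,
and otherwise
\[
I_\su:=g_\su((t_\su,\infty))\ \text{ if $\su$ is slow},\qquad
I_\su:=g_\su([t_\su,\infty))\ \text{ if $\su$ is fast}.
\]
\begin{enumerate}
\item[(1)] The $g_\su$ are pairwise disjoint injective curves in $I$. They
satisfy $E(g_\su(t))=g_{\sigma\su}(F(t))$ and have the asymptotics of
Lemma~\ref{LemAsymp}. No point has an address with $t_\su=\infty$.
\item[(2)] The ray at $\su$ lands at an escaping point if and only if $\su$ is
fast. In this case the ray and its landing point escape uniformly.
\item[(3)] The union of the $I_\su$ is $I$, and the nonempty $I_\su$ are the path
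components of $I$.
\end{enumerate}
If a critical value escapes, then $g_\su$ is defined for the same potentials,
except that all $t\le t^*$ are omitted whenever
$g_{\sigma^n\su}(F^n(t^*))\in V$ for some $n\ge1$. Statement~(1) remains true,
and (2) holds for all complete rays. Every $w\in I$ satisfies exactly one of the
following:
\begin{itemize}
\item $w=g_\su(t)$ for a unique address $\su$ and a unique potential
$t\ge t_\su$;
\item $w_n=g_\su(t)$ for some $n\ge1$, $\su$ and $t$, and $g_\su(t^*)\in V$ for
some $t^*\ge t$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (1) is contained in Theorem~\ref{ThmRays}, Lemma~\ref{LemAsymp} and
Proposition~\ref{PropOnto}, and (3) is Lemma~\ref{LemArcs}.

For slow $\su$, (2) is Proposition~\ref{PropSlow}. For fast $\su$, choose $N$
with $\Phi^N(\su,t_\su)\in Y$. By Proposition~\ref{PropTails}, $E^N(g_\su(t))$
converges to an escaping point as $t\searrow t_\su$. Then so does $g_\su(t)$,
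since the components of the preimage of a small disk under $E$ are small. The
escape is uniform because for $n\ge N$ and all $t>t_\su$,
\[
|\Re E^n(g_\su(t))|\ge x_n(\su,t)-K\ge\tau_n(\su)-K .
\]

The description of the omitted potentials follows by iterating
Theorem~\ref{ThmRays}(b), since every pair in $D$ is eventually mapped into $D'$.
Finally let $w\in I$. By Proposition~\ref{PropOnto} there is a least $n\ge0$ with
$w_n\in g(D')$. If $n=0$, the first alternative holds. If $n\ge1$, the second
holds by Theorem~\ref{ThmRays}(c). They exclude each other by
Theorem~\ref{ThmRays}(b) and the injectivity of $g$.
\end{proof}

\Remark
The last alternative is written with $t^*>t$ in \cite[Theorem~6.4]{RS}. Equality
has to be allowed, in order to account for the escaping critical points
themselves.

\section{Epilogue: The Original Conventions}
\label{SecEpilogue}

\Intro{Nothing above depends on this section. It confirms that the objects we
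have classified are those of \cite{RS}, where addresses are indexed from $1$
rather than from $0$.}

\begin{lemma}[Equivalence of Definitions]\label{LemSame}
We have $t_\su=\inf\{t>0:k_n/F^n(t)\to0\}$. An address is slow if and only if
there are $A,x>0$ and infinitely many $n$ such that $|k_{n+j}|\le AF^{j-1}(x)$
for all $j\ge1$.
\end{lemma}

\begin{proof}
If $0<t<t_\su$, then $2\pi|k_n|\ge F^n(t)$ infinitely often. If $t_\su<t'<t$,
then $2\pi|k_n|\le F^n(t')$ for large $n$. By (\ref{EqEll}),
$F^n(t)-F^n(t')\ge F^n(t-t')\to\infty$, so $F^{n+1}(t')/F^{n+1}(t)\to0$. This
proves the first claim.

If $\tau_n(\su)\le y$, then $|k_{n+j}|\le F^{j-1}(F(y))$ for all $j\ge1$.
Conversely, convexity gives $\lambda F^{j-1}(x)\le F^{j-1}(\lambda x)\le
F^j(\lambda x)$ for $\lambda\ge1$. So the stated bound implies
$\tau_n(\su)\le\max\{1,2\pi A\}\,x$.
\end{proof}

The inverse branches in \cite{RS} are defined off a slit which avoids $H$ and
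runs to $\infty$ vertically. On $H$ they are our $L_r$, with $\theta_-=-\pi$ for
an upward slit, $\theta_-=\pi$ for a downward one, and suitable logarithms
$\alpha$ and $\beta$. For large $t$, the point of potential $t$ on a ray tail of
\cite{RS} has address $\su$, and its orbit stays at bounded distance from
$\eps_nF^n(t)+2\pi ik_n$. By (\ref{EqContract}) it is our $g_\su(t)$. The entire
rays then agree, with their parametrizations, by uniqueness of lifts.

For $t>t_\su$, Lemma~\ref{LemAsymp} applies to $\Phi^n(\su,t)$ for large $n$.
Together with Lemma~\ref{LemSame} it gives
\[
E^n(g_\su(t))=\eps_nF^n(t)+c(\sigma^n\su)+o(1)\qquad(n\to\infty).
\]
This is \cite[Proposition~4.3]{RS}, with the term $\pm i\pi$ that is needed when
the next iterate lies on the left. It is the property of rays from which
\cite[Section~7]{RS} deduces that their union has Hausdorff dimension $1$.

\end{document}
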